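# Sharp degree bounds for fields of rational invariants: a proof of the Blum-Smith–Garcia–Hidalgo–Rodriguez conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a non-modular representation of $\mathbb Z/p$ with $m$ distinct nontrivial characters. Blum-Smith, Garcia, Hidalgo and Rodriguez conjectured that its field of rational invariants is generated by polynomials of degree at most $\lceil p/\lceil m/2\rceil\rceil$. We prove this for all $p$ and $m$. We also determine the cases of equality once $p$ exceeds an explicit quadratic function of $m$. For a complex representation of an arbitrary finite group $G$, we prove the sharp bound $3|G|/n$, where $n-1$ is the affine dimension of a generic orbit.

## 1. Introduction

Let $V$ be a finite-dimensional representation of a finite group $G$ over a field $K$ whose characteristic does not divide $|G|$. Write $\beta_{\rm field}(G,V)$ for the least $d$ such that the invariant polynomials of degree at most $d$ generate the field $K(V)^G$. Over $\mathbb C$, this is the degree needed to separate generic orbits. The degree needed to separate all orbits is $\beta_{\rm sep}(G,V)$.

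For abelian $G$, let $S$ be the set of distinct nontrivial characters occurring in $V$ over $\overline K$, and put $m=|S|$. We write characters additively.

**Conjecture** ([BGHR, Conjecture 5.1]). If $G=\mathbb Z/p$ with $p$ an odd prime, and $m\ge1$, then
$$\beta_{\rm field}(G,V)\le\left\lceil\frac{p}{\lceil m/2\rceil}\right\rceil .$$

The same paper gives examples attaining this value. Its Question 5.4 asks whether there are others when $m$ is fixed and $p$ is large.

### Previous results

* Fleischmann, Kemper and Woodcock [FKW] proved $\beta_{\rm field}\le|G|$ in every characteristic.
* For $G=\mathbb Z/p$ and $m\ge3$, the bound $\beta_{\rm field}\le(p+3)/2$ is proved in [BGHR].
* Edidin and Katz [EK] proved $\beta_{\rm field}\le3$ in characteristic zero when $V$ contains the regular representation. The regular representation of an abelian group had been treated by Bandeira et al. [B+].
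* Blum-Smith and Derksen [BD] proved $\beta_{\rm field}\le2D_{\rm span}+1$. Here $D_{\rm span}$ is the least degree in which polynomials span $K(V)$ over $K(V)^G$. For $\mathbb Z/p$, combining this with the Cauchy–Davenport theorem gives $2\lceil(p-1)/m\rceil+1$. This misses the conjecture by an additive constant for even $m$, and in the leading coefficient for odd $m$.
* Blum-Smith, Crane, Guzman, Menenses and Song-Hurewitz [BCGMS] proved the conjecture when $S=-S$ and $p$ is sufficiently large in terms of $m$. For general $S$ and sufficiently large $p$, they proved the weaker statement in which rational functions are allowed as generators, and found its extremal cases.

### New results

**Theorem A.** Let $G=\mathbb Z/p$ with $p$ prime and $\operatorname{char}K\ne p$. Let $m\ge1$ and $k=\lceil m/2\rceil$.

1. We have $\beta_{\rm field}(G,V)\le\lceil p/k\rceil$.
2. Suppose $m\ge3$ and $p>5k(2k+1)$. Then equality holds if and only if $S\subseteq\{\pm\chi,\pm2\chi,\dots,\pm k\chi\}$ for some character $\chi$.

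Part 1 is the full conjecture. Part 2 lists all the extremal representations that Question 5.4 asks about; the cases $m\le2$ are covered by [BGHR].

Now let $G$ be any finite group and $K=\mathbb C$. For $v\in V$ put
$$n(v)=1+\dim(\text{affine hull of }Gv),\qquad n(V)=\max_v n(v).$$
The direction space of this affine hull is $Iv$, where $I$ is the augmentation ideal of $\mathbb C[G]$. Hence, if the irreducible representation $W$ has multiplicity $a_W$ in $V$, then
$$n(V)=1+\sum_{W\text{ nontrivial}}\dim W\cdot\min(a_W,\dim W).$$
For abelian $G$ this equals $m+1$.

**Theorem B.** Let $V$ be a complex representation of a finite group $G$.

1. Every orbit $Gv$ is separated from every other orbit by an invariant of degree at most $3|G|/n(v)$.
2. We have $\beta_{\rm field}(G,V)\le3|G|/n(V)$. In particular, $\beta_{\rm field}(G,V)\le3$ whenever $n(V)>\frac34|G|$. The constants $3$ and $\frac34$ are best possible.
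3. If $G$ acts nontrivially and every nontrivial irreducible constituent of $V$ has dimension at least $e\ge 1$, then $\beta_{\rm sep}(G,V)\le\lceil2|G|/e\rceil$.

For abelian $G$, the bound $\beta_{\rm field}\le3|G|/(m+1)$ holds in every characteristic not dividing $|G|$.

The case $n(V)=|G|$ of part 2 is the result of Edidin and Katz quoted above.

### Method

We borrow a notion from Schefler's computation of the separating Noether number of abelian groups of rank two [S]. He studies *group atoms*, which are zero-sum sequences that are not integer combinations of shorter ones. He rules out long group atoms by completing sequences to known relations and cancelling. This gives an inequality between a sequence and its complement, which he sharpens using a subgroup [S, Lemmas 2.5 and 4.2].

The conjecture is also a statement about group atoms, now over a set of arbitrary size. Our Lemma 3 resembles his completion and cancellation. Inequality (2) below is a linear form of that lemma, and it makes sense for every finite group. Our argument also involves a subgroup, supplied by a linear version of Kneser's theorem.

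Inequality (2) is of the classical Cayley–Bacharach type. Studying the union of two competing point sets is standard in work on uniqueness of tensor decompositions, and Proposition 1(b) is closely related to Lovitz and Petrov's generalization of Kruskal's theorem [LP].

## 2. Results used

For a finite set $Z$, regard $\mathbb C^Z$ as an algebra under pointwise multiplication. For subspaces $U,U'$, let $UU'$ be the span of all products, and put $\operatorname{St}(U)=\{f:fU\subseteq U\}$. This is a unital subalgebra. It therefore consists of the functions that are constant on the blocks of some partition of $Z$.

**Linear Kneser theorem** (Mirandola–Zémor [MZ, Theorem 3.3], following Hou, Leung and Xiang). For nonzero subspaces $U,U'\subseteq\mathbb C^Z$,
$$\dim UU'\ge\dim U+\dim U'-\dim\operatorname{St}(UU').$$

In the next three statements, $X$ and $Y$ are nonempty subsets of $\mathbb Z/p$.

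**Cauchy–Davenport theorem.** $|X+Y|\ge\min(p,|X|+|Y|-1)$.

**Vosper's theorem** [V]. If $|X|,|Y|\ge2$ and $|X+Y|=|X|+|Y|-1\le p-2$, then $X$ and $Y$ are arithmetic progressions.

**Hamidoune–Rødseth theorem** [HR]. If $|X|,|Y|\ge3$ and $7\le|X+Y|=|X|+|Y|\le p-4$, then $X$ and $Y$ are contained in arithmetic progressions with $|X|+1$ and $|Y|+1$ terms respectively. We need this only for Theorem A(2).

**Uncertainty principle** (Tao [T], from Chebotarëv's theorem). Let $\zeta=e^{2\pi i/p}$ and $\hat f(\xi)=\sum_x f(x)\zeta^{-x\xi}$. Every nonzero $f:\mathbb Z/p\to\mathbb C$ satisfies
$$|\operatorname{supp}f|+|\operatorname{supp}\hat f|\ge p+1.$$

**Generic separation** ([PV, Lemma 2.1]). Over $\mathbb C$, invariants that separate the orbits in a nonempty $G$-stable Zariski open subset of $V$ generate $\mathbb C(V)^G$.

**Lattice description** ([BGHR, Lemmas 2.1, 2.6 and 2.12]). For abelian $G$, let
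$$L=\Big\{x\in\mathbb Z^S:\sum_{a\in S}x_a a=0\Big\}.$$
Let $L_N$ be the subgroup generated by the nonnegative vectors in $L$ with coordinate sum at most $N$. Then $\beta_{\rm field}(G,V)$ is the least $N$ with $L_N=L$.

Thus $\beta_{\rm field}(G,V)$ is the greatest length of a group atom over $S$. In particular, for abelian groups we may always assume $K=\mathbb C$.

## 3. Two orbits that are not separated in low degree

In this section $G$ is any finite group, $K=\mathbb C$ and $N\ge1$. Suppose that $Gv\ne Gw$, and that every invariant of degree at most $N$ takes the same value at $v$ and $w$.

Put $Z=Gv\sqcup Gw$. Let $R_i\subseteq\mathbb C^Z$ consist of the restrictions of polynomials of degree at most $i$, and put $h(i)=\dim R_i$. Then $1\in R_i$ and $R_iR_j=R_{i+j}$. Define
$$\lambda(f)=\frac1{|Gv|}\sum_{z\in Gv}f(z)-\frac1{|Gw|}\sum_{z\in Gw}f(z).$$
Averaging a polynomial over $G$ produces an invariant of no larger degree, so
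$$\lambda(R_N)=0.\tag{1}$$
The bilinear form $(f,f')\mapsto\lambda(ff')$ is diagonal with nonzero diagonal entries, and hence nondegenerate. By (1), $R_i$ and $R_j$ are orthogonal when $i+j\le N$. Therefore
$$h(i)+h(j)\le|Z|\qquad(i+j\le N).\tag{2}$$

**Proposition 1.** After replacing $w$ by a suitable point of its orbit, there is a subgroup $H\le G$ with the following properties. Put $B=Hv\sqcup Hw$ and $r=\dim(R_1|_B)$, so that $r\ge2$.

(a) $\dim(R_{i+1}|_B)\ge\dim(R_i|_B)+r-1$ for $0\le i<N$.

(b) $N(r-1)+2\le|B|\le2|H|$.

(c) $n(v)\le[G:H]\,r$.

(d) If $r=2$, then $N+1\le|H|$.

*Proof.* Consider the partition of $Z$ defined by $\operatorname{St}(R_N)$. Since $R_N$ is $G$-stable, $G$ permutes the blocks. For each block $B$ we have $1_BR_N\subseteq R_N$, and so
$$\lambda(1_Bf)=0\qquad(f\in R_N).\tag{3}$$
Taking $f=1$ shows that every block meets both orbits. In particular, $G$ is transitive on the blocks.

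Let $B$ be the block containing $v$, and choose $w$ in $B$. Let $H$ be the setwise stabilizer of $B$. If $gv$ or $gw$ lies in $B$, then $gB$ meets $B$, so $g\in H$. Hence $B=Hv\sqcup Hw$.

(a) Suppose a function on $B$ stabilizes $R_N|_B$. Its extension by zero stabilizes $R_N$, because $1_BR_N\subseteq R_N$. The function is therefore constant on $B$. For $i\le N$, the identity $R_N=R_iR_{N-i}$ gives
$$\operatorname{St}(R_i|_B)\subseteq\operatorname{St}(R_N|_B)=\mathbb C\cdot1.$$
Now apply the linear Kneser theorem to $R_{i+1}|_B=(R_i|_B)(R_1|_B)$.

(b) By (a), $\dim(R_N|_B)\ge N(r-1)+1$. By (3), $R_N|_B$ is a proper subspace of $\mathbb C^B$.

(c) There are $[G:H]$ blocks, and the restriction of $R_1$ to each has dimension $r$. Thus $n(v)=\dim(R_1|_{Gv})\le h(1)\le[G:H]r$.

(d) If $r=2$, the affine hull of $B$ is an $H$-stable line. The barycentre of $B$ is fixed by $H$. Choose an affine function $z$ on $V$ that restricts to a coordinate on this line and vanishes at the barycentre.

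In this coordinate, $H$ acts on the line as the full group of $c$-th roots of unity, for some $c\le|H|$. Hence $z^c$ is constant on each of $Hv$ and $Hw$, and its two values differ. The block $B$ contains the fraction $1/[G:H]$ of each $G$-orbit, so
$$\lambda(1_Bz^c)=\frac{z(v)^c-z(w)^c}{[G:H]}\ne0.$$
By (3), $N<c\le|H|$. ∎

## 4. Proof of Theorem B

Let $Gv\ne Gw$, and let $d$ be the least degree of an invariant separating them. When $d\ge2$, we apply Proposition 1 with $N=d-1$.

**Part 1.** Since $n(v)\le|G|$, we may assume $d\ge4$. If $r=2$, then $dr\le2|H|$ by (d). If $r\ge3$, then
$$3\big(N(r-1)+2\big)-2(N+1)r=(N-2)(r-3)\ge0,$$
so $dr\le3|H|$ by (b). In either case, (c) gives $d\,n(v)\le3|G|$.

**Part 2.** The set $\{v:n(v)=n(V)\}$ is nonempty, open and $G$-stable. The bound therefore follows from part 1 and generic separation. For abelian groups, the lattice description transfers it to every characteristic not dividing $|G|$.

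For sharpness, let $c\ge3$ and let $Q$ be any finite group. Let $\psi$ be a faithful character of the cyclic group $C_c$, and take
$$G=C_c\times Q,\qquad V=(\mathbf 1\oplus\psi\oplus\overline\psi)\otimes\mathbb C[Q].$$
Then $n(V)=3|Q|$. Let $\mathbb C^\times$ act on the three summands with weights $0,1,-1$. A $C_c$-invariant monomial of degree less than $c$ has weight zero. Hence every $G$-invariant of degree less than $c$ is fixed by $\mathbb C^\times$.

The sum of the $c$-th powers of the coordinates on the second summand is $G$-invariant, but is not fixed by $\mathbb C^\times$. Therefore
$$\beta_{\rm field}(G,V)=c=3|G|/n(V).$$
Taking $c=4$ shows that $n(V)=\frac34|G|$ does not suffice for generation in degree three.

**Part 3.** We may assume $d\ge2$. By (b), $|B|\ge3$, so some $\sigma\in H$ moves some $x\in\{v,w\}$. The direction space $U$ of the affine hull of $B$ is $H$-stable, has dimension $r-1$, and contains $\sigma x-x$.

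This vector is nonzero and has $G$-average zero. The $G$-module generated by $U$ therefore has a nontrivial constituent, which gives $e\le[G:H](r-1)$. By (b), $(d-1)e<2|G|$. ∎

## 5. Preparations for $\mathbb Z/p$

From now on $G=\mathbb Z/p$, identified with its character group. Put $A=S\cup\{0\}$, so that $|A|=m+1$. Write $iA$ for the $i$-fold sumset of $A$. Multiplying $S$ by a nonzero residue does not change the lattice problem.

Suppose that $N\ge1$ and $L_N\ne L$. Characters of the abelian group $\mathbb Z^S/L_N$ separate its elements. Hence there is a homomorphism $\mathbb Z^S\to\mathbb C^\times$ that is trivial on $L_N$ but not on $L$. Let $w_a$, for $a\in S$, be its values on the standard basis, and put $w_0=1$.

Define the *weight* of a sequence $(a_1,\dots,a_i)$ in $A$ to be $w_{a_1}\cdots w_{a_i}$. Then:

**(W1)** Every zero-sum sequence in $A$ of length at most $N$ has weight $1$.

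**(W2)** There is no $p$-th root of unity $t$ such that $w_a=t^a$ for all $a\in A$.

Let $g\in G$ act on $\mathbb C^S$ by multiplying coordinate $a$ by $\zeta^{ga}$. Put $v=(1,\dots,1)$ and $w=(w_a)_{a\in S}$. Their orbits have $p$ points each, and are distinct by (W2). The invariants of degree at most $N$ are spanned by invariant monomials, which equal $1$ at both points by (W1). So Section 3 applies, with $|Z|=2p$.

**Lemma 2.** The resulting function $h$ satisfies
$$h(i)+h(j)\le2p\qquad(i+j\le N),\tag{4}$$
$$h(i+1)\ge h(i)+m\qquad(0\le i<N),\tag{5}$$
$$h(i)\ge|iA|\qquad(i\ge0).\tag{6}$$

*Proof.* Inequality (4) is (2). On $Gv$, the monomials of degree at most $i$ restrict to the characters in $iA$. These are linearly independent, which proves (6).

In Proposition 1, part (b) gives $2|H|\ge3$. Since $p$ is prime, $H=G$ and $B=Z$. Then $r=h(1)\ge m+1$, and part (a) gives (5). ∎

**Lemma 3 (completion and cancellation).** Let $0\le i\le N$, and suppose $(N-i)A=G$. Then any two sequences in $A$ of length at most $i$ with the same sum have the same weight.

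*Proof.* Let the common sum be $x$. Append to both sequences the same sequence of length $N-i$ with sum $-x$. Both results have weight $1$ by (W1). Cancel the weight of the appended sequence. ∎

The next lemma handles the one case in which counting is not enough. It is independent of the preceding construction.

**Lemma 4 (rigidity).** Let $m\ge1$ and $p\ge2m+1$. Let $A,C\subseteq G$ satisfy $0\in A$, $|A|=m+1$ and $|C|=m$. Suppose that a nowhere vanishing function $F:G\to\mathbb C$ and scalars $w_a$, with $w_0=1$, satisfy
$$F(x+a)=w_aF(x)\qquad(a\in A)\tag{7}$$
for every $x\notin C$. Then either (7) holds for every $x\in G$, or $A$ is an arithmetic progression.

*Proof.* Define $\Phi:\mathbb C^G\to\mathbb C^G$ by
$$(\Phi\mu)(x)=\sum_y\mu(y)F(x+y).$$
Then $\widehat{\Phi\mu}(\xi)=\hat\mu(-\xi)\hat F(\xi)$.

Write $\delta_a$ for the indicator function of $\{a\}$. Let $W$ be the span of the functions $\delta_a-w_a\delta_0$ with $a\in A\setminus\{0\}$. It has dimension $m$, and its elements are supported in $A$. By (7), $\Phi W$ lies in the space $\mathbb C^C$ of functions supported in $C$.

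If $\Phi W=0$, then (7) holds everywhere. Otherwise, apply the uncertainty principle to a nonzero element of $\Phi W$. Its Fourier support lies in that of $F$, so
$$|\operatorname{supp}\hat F|\ge p+1-m\ge m+2.$$
For every nonzero $\mu\in W$, the uncertainty principle also shows that $\hat\mu$ has at most $m$ zeros. Hence $\Phi\mu\ne0$. Comparing dimensions gives $\Phi W=\mathbb C^C$.

The image of $\Phi$ is invariant under translations and contains some $\delta_c$. Thus $\Phi$ is surjective, and hence bijective. Put $\nu=\Phi^{-1}\delta_0$. For $c\in C$, the function $\Phi^{-1}\delta_c$ is $y\mapsto\nu(y+c)$, and it belongs to $W$. Therefore
$$\operatorname{supp}\nu-C\subseteq A.$$

Since $F$ vanishes nowhere and $\Phi\nu=\delta_0$, the support of $\nu$ contains two distinct points $y$ and $y+g$. Both $y-C$ and $(y-C)+g$ lie in $A$. So at most one of the $m+1$ elements $a\in A$ has $a+g\notin A$.

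The proper subset $A$ of $\mathbb Z/p$ splits into maximal progressions with difference $g$, and each of them ends in such an element. Hence $A$ is a single progression. ∎

## 6. Proof of Theorem A(1)

If $m=1$, then $L=p\mathbb Z$ and the claim is clear. Let $m\ge2$, put $N=\lceil p/k\rceil$, and suppose that $L_N\ne L$. We use the notation of Section 5.

If $m=2k$, then (5) gives $2p\ge h(N)\ge2kN+1>2p$, a contradiction.

So let $m=2k-1\ge3$. Then $|A|=2k\le p$. Since $2\le k<p$ and $p$ is prime,
$$Nk\ge p+1,\qquad N\ge3.\tag{8}$$
If $N=3$, then Lemma 2 gives
$$2p\ge h(1)+h(2)\ge2|A|+m=6k-1\ge2p+1.$$
Hence $N\ge4$.

**Case 1: $A$ is an arithmetic progression.** Since $0\in A$, we may rescale so that $A=\{-u,\dots,b\}$, where $b\ge u\ge0$ and $u+b=2k-1$. In particular, $b\ge k$. By (8),
$$(N-2)m+1=Nk-1+(N-4)(k-1)\ge p.$$
Cauchy–Davenport therefore gives $(N-2)A=G$. By Lemma 3,
$$w_{x-1}w_{x+1}=w_x^2\qquad(-u<x<b).$$
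So $w_x=t^x$ for all integers $x\in[-u,b]$, where $t=w_1$.

The integer $p$ is a sum of $\lceil p/b\rceil\le N$ integers from $[1,b]$. Thus (W1) gives $t^p=1$, contradicting (W2).

In the remaining cases $A$ is not an arithmetic progression. By Cauchy–Davenport and Vosper's theorem, $|(i+1)A|\ge|iA|+2k$ whenever $i\ge1$ and $|(i+1)A|\le p-2$. By induction,
$$|iA|\ge\min(p-1,\,2ki)\qquad(i\ge1).\tag{9}$$

**Case 2: $A$ is not a progression and $N=2j+1$.** By Lemma 2, (8) and (9),
$$2p\ge h(j)+h(j+1)\ge2|jA|+m\ge\min(2p-2+m,\ 2kN-1)>2p.$$
This is a contradiction.

**Case 3: $A$ is not a progression and $N=2j$, with $j\ge2$.** By (4), $h(j)\le p$. By (5) and (6),
$$|(j-1)A|\le p-m<p-1.$$
Now (9) and (8) give
$$p-m\ge|(j-1)A|\ge2k(j-1)\ge p+1-2k=p-m.$$
Equality holds throughout. Thus $C=G\setminus(j-1)A$ has exactly $m$ elements, and
$$p=2kj-1\ge4k-1=2m+1.$$

Cauchy–Davenport gives $jA=G$. By Lemma 3, we may define $F(x)\ne0$ to be the common weight of the sequences of length $j$ in $A$ with sum $x$.

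If $x\notin C$, choose a sequence of length $j-1$ with sum $x$. Appending $0$ shows that its weight is $F(x)$. Appending $a\in A$ then shows that $F(x+a)=w_aF(x)$.

Since $A$ is not a progression, Lemma 4 shows that this identity holds for every $x\in G$. Any nonzero $a\in A$ generates $G$, so $F(x)=F(0)t^x$ for some $p$-th root of unity $t$. Hence $w_a=t^a$ for every $a\in A$, contradicting (W2).

Every case is contradictory, so $L_N=L$. ∎

## 7. Proof of Theorem A(2)

Suppose first that, after rescaling, $S\subseteq\{\pm1,\dots,\pm k\}$. A zero-sum sequence of length less than $p/k$ then has sum zero in $\mathbb Z$. The sequence consisting of $p$ copies of one element of $S$ does not, so it is not an integer combination of such sequences. Hence $\beta_{\rm field}\ge\lceil p/k\rceil$, and equality follows from part 1.

Conversely, suppose that $m\ge3$, $p>5k(2k+1)$ and $\beta_{\rm field}=\lceil p/k\rceil$. Put $N=\lceil p/k\rceil-1$. Then $L_N\ne L$, so Section 5 applies. Also $N>p/k-1$ and $|A|\in\{2k,2k+1\}$.

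**Step 1: $A$ lies in a progression with $2k+1$ terms.** Suppose not. We claim that
$$|(i+1)A|\ge|iA|+2k+1$$
whenever $i\ge1$ and $|(i+1)A|\le p-4$. Indeed, Vosper's theorem gives $|(i+1)A|\ge|iA|+|A|\ge8$. If $|A|=2k$, the Hamidoune–Rødseth theorem excludes equality in the first of these inequalities. This proves the claim.

By induction, $|iA|\ge\min\big(p-3,\ i(2k+1)-1\big)$. Put $j=\lceil p/(2k+1)\rceil$. Then $h(j)\ge p-3$, and the hypothesis on $p$ gives
$$2j+3<\frac{2p}{2k+1}+5<\frac pk<N+1.$$
So $2j+3\le N$, and Lemma 2 yields the contradiction
$$2p\ge h(j+1)+h(j+2)\ge2(p-3)+3m>2p.$$

After rescaling, we may therefore regard $A$ as a set of integers with minimum $-u\le0$ and maximum $b\ge u$, where $u+b\le2k$. At most one integer of $[-u,b]$ is missing from $A$. If $b\le k$, we are done. Suppose instead that $b\ge k+1\ge3$.

**Step 2: the weights form a geometric progression.** Since $m\ge2k-1\ge3k/2$,
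$$(N-2k)m>\tfrac32\big(p-k(2k+1)\big)>p.$$
So $(N-2k)A=G$, and Lemma 3 applies to sequences of length at most $2k$.

The set $A$ has at least four elements and at most one gap, so it contains consecutive integers $c$ and $c+1$. Put $t=w_{c+1}/w_c$. For $x\in A\setminus\{c\}$, compare the following sequences.

* If $x>c$, take $(x,c,\dots,c)$ and $(c+1,\dots,c+1)$, both of length $x-c$.
* If $x<c$, take $(x,c+1,\dots,c+1)$ and $(c,\dots,c)$, both of length $c+1-x$.

In each case the sums agree and the length is at most $2k$. Hence $w_x=w_ct^{x-c}$ for all $x\in A$. Since $w_0=1$, we obtain $w_x=t^x$.

**Step 3: $t^p=1$.** Write $p=qb+\rho$ with $q\ge1$ and $0\le\rho<b$. We claim that $p$ is a sum in $\mathbb Z$ of at most $q+2$ elements of $A$.

This is clear if $\rho\in A$. Otherwise, $\rho$ is the only integer of $[0,b]$ missing from $A$. If $\rho\ge2$, use $p=qb+(\rho-1)+1$. If $\rho=1$, use $p=(q-1)b+(b-1)+2$. This proves the claim.

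Since $p>3k(k+1)$,
$$q+2\le\frac p{k+1}+2<\frac pk-1<N.$$
Now (W1) gives $t^p=1$, contradicting (W2). Hence $b\le k$, as required. ∎
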